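\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\adj}{adj}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting Discrete Morse Functions on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p(G)$ be the probability that a random function on the vertices and edges of a graph $G$ is a discrete Morse function. Answering a question of Nicolaescu, Gessel and Zhuang determined $p(G)$ for paths by finding the number $f(n)$ of permutations of length $n$ with odd peaks and even valleys. We extend their asymptotic formula from subdivisions of a segment to subdivisions of any graph, and we prove that their growth rate is the worst possible. More precisely, every connected graph with $m\ge3$ edges satisfies
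\[
\frac{f(2m-1)}{2\,(2m-1)!}\le p(G)\le\frac{m+3}{(m+1)(m+2)},
\]
with equality on the left only for the cycle and on the right only for the star. Among trees, the path is the unique minimizer. We also show that no way of assigning disjoint sets of positions to peaks and valleys admits more than $f(n)$ permutations.
\end{abstract}

\section{Introduction}

Nicolaescu \cite{NicMO} asked how often a random function on a subdivided segment is a discrete Morse function in the sense of Forman \cite{Forman}. We study this question for an arbitrary one-dimensional simplicial complex, that is, a finite simple graph $G$. The \emph{cells} of $G$ are its vertices and edges. Give the cells $c$ independent values $x_c$, uniform in $[0,1]$. An \emph{inversion} is a pair $(v,e)$ in which $v$ is an endpoint of the edge $e$ and $x_v>x_e$. The function $x$ is \emph{Morse} if no cell belongs to two inversions, and $p(G)$ denotes the probability of this event. For example, a single edge has $p=2/3$, since the only failure occurs when the edge lies below both endpoints.

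A \emph{peak} of a permutation is an interior position whose entry exceeds both neighbors, and a \emph{valley} is one whose entry is less than both. Let $f(n)$ count the permutations of $\{1,\dots,n\}$ whose peaks are all odd and whose valleys are all even. Write $P_m$ and $C_m$ for the path and the cycle with $m$ edges. Reading the cells of $P_m$ in order, we see that $x$ is Morse exactly when there is no odd peak and no even valley. Reversing the order of the values gives $p(P_m)=f(2m+1)/(2m+1)!$. Gessel and Zhuang \cite[Theorems 1 and 6]{GZ} found the exponential generating function for $f(n)$ and deduced that
\begin{equation}\label{e-GZ}
\frac{f(n)}{n!}=2\beta^{n+1}+O(\delta^n),\qquad \beta=0.7693323708\cdots,\quad \delta=0.3049639861\cdots.
\end{equation}

In Section \ref{s-2}, we rederive their generating function, replace \eqref{e-GZ} by a convergent series with an explicit error bound, and extend it to every topological type. If $G$ has $m$ edges and is a fine subdivision of a fixed multigraph $\Gamma$, then
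\[
p(G)\sim\beta^{2m}\prod_{v\in V(\Gamma)}\kappa_{\deg v}
\]
for explicit constants $\kappa_d$. The segment gives $\kappa_1^2=2\beta^2$, as in \eqref{e-GZ}.

Our main result, proved in Sections \ref{s-3} and \ref{s-4}, needs no subdivision hypothesis. Among all connected graphs with $m\ge 3$ edges, the cycle alone minimizes $p$ and the star alone maximizes it. Among trees, the path alone minimizes it. In particular,
\[
\min_{G\text{ connected},\ |E(G)|=m}p(G)=\beta^{2m}+O(\delta^{2m}).
\]
If disconnected graphs are allowed, the optimal exponential bound is attained by disjoint pentagons. We also give examples showing that the lower bound does not extend to multigraphs or to dimension two. Section \ref{s-5} returns to permutations and shows that $f(n)$ remains an upper bound when ``odd'' and ``even'' are replaced by any two disjoint sets of positions.

Zhuang \cite{Zhuang} settled the other parity restrictions on peaks and valleys. Section \ref{s-2} adapts the transfer operator method of Ehrenborg, Kitaev, and Perry \cite{EKP} and of Ehrenborg and Jung \cite{EJ}. These works concern linear sequences, and we know of no earlier sharp bounds on $p(G)$ for general graphs. Nicolaescu \cite{NicFlows} treats general graphs in a different model, where the incidences are inverted by independent coin tosses. Closest to our main result is Kainen's study \cite{Kainen} of orderings of the cells with no inversions at all. He reports a theorem, obtained with Stong, that paths and stars are the extremal trees for that problem. He also records an edge-deletion recurrence, credited to Hammack, of which our Lemma \ref{l-rec} is an analogue.

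\section{Paths and Subdivided Graphs}\label{s-2}

\subsection{The generating function}

Let
\[
\Delta(z)=\cos\bigl(\tfrac12z\bigr)-\tfrac1{\sqrt3}\sinh\bigl(\tfrac12\sqrt3\,z\bigr).
\]
We quote one fact from \cite[proof of Theorem 6]{GZ}: the unique zero of $\Delta$ of least modulus is $\alpha=1/\beta=1.299828316\cdots$, and the next smallest modulus of a zero is $\gamma=1/\delta=3.279075713\cdots$. The first formula below is the generating function of Gessel and Zhuang, written as a logarithmic derivative.

\begin{thm}\label{t-series}
We have $\sum_{n\ge0}f(n)z^n/n!=-2\Delta'(z)/\Delta(z)$. For $n\ge1$,
\[
\frac{f(n)}{n!}=2\sum_{\Delta(\zeta)=0}\zeta^{-n-1}
\qquad\text{and}\qquad
\Bigl|\frac{f(n)}{n!}-2\beta^{n+1}\Bigr|\le4\sqrt3\,\delta^n,
\]
where zeros are counted with multiplicity.
\end{thm}

To prove this, put $y_v=x_v$ for vertices and $y_e=1-x_e$ for edges, so that an incident pair is an inversion when its $y$-values have sum greater than $1$. Consider a chain of $n+1$ consecutive cells whose last cell has $y$-value $y$. Let $a_n(y)$ be the probability that no cell of the chain is in two inversions and the last cell is in none. Let $b_n(y)$ be the same probability with the last cell in one inversion. Then $(a_n,b_n)=T^n\e$, where $\e=(1,0)$ and
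\[
T(a,b)(y)=\Bigl(\int_0^{1-y}(a+b),\ \int_{1-y}^1a\Bigr).
\]
In particular, $a_n(0)=f(n)/n!$. We regard pairs as column vectors, and let $T$ act on bounded measurable functions with the supremum norm. Set
\[
M=\begin{pmatrix}-1&-1\\1&0\end{pmatrix},\qquad X(w)=\cos(wM)+\sin(wM).
\]

\begin{lem}\label{l-res}
The operator $\Delta(z)(I-zT)^{-1}$ extends to an entire function of $z$. Moreover,
\begin{equation}\label{e-Phi}
\sum_{n\ge0}z^n(T^n\e)(y)=\frac{X\bigl(z(y-\frac12)\bigr)\adj X(-\frac12z)\,\e}{\Delta(z)},
\end{equation}
and $\det X(-\frac12z)=-2\Delta'(z)$. The zeros of $\Delta$ of modulus at most $\gamma$ are simple.
\end{lem}

\begin{proof}
Define $(Vg)(y)=M\int_{1/2}^yg(1-t)\,dt$. Then $Tg$ is the unique function that differs from $Vg$ by a constant vector, has first component zero at $y=1$, and has second component zero at $y=0$. Since $\|V^k\|\le1/k!$, the series $\sum_k z^kV^k$ is entire. It sends a constant vector $c$ to $X(z(y-\frac12))c$. Therefore $\Phi=g+zT\Phi$ holds if and only if
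\begin{equation}\label{e-solve}
\Phi-g=\sum_{k\ge1}z^kV^kg+X\bigl(z(y-\tfrac12)\bigr)c
\end{equation}
for some $c$, and $\Phi-g$ satisfies the two boundary conditions. These conditions form a linear system for $c$. Its matrix consists of the first row of $X(\frac12z)$ and the second row of $X(-\frac12z)$, so its determinant is the $(1,1)$ entry of $X(\frac12z)\adj X(-\frac12z)$.

The adjugate of a power series in $M$ is the same series in $\adj M=-I-M$. Put $K=2M+I$, so that $K^2=-3I$ and $K_{11}=-1$. The addition formulas give
\begin{align*}
X(\tfrac12z)\adj X(-\tfrac12z)&=\cos(\tfrac12z)I+\tfrac1{\sqrt3}\sinh(\tfrac12\sqrt3\,z)K,\\
X(-\tfrac12z)\adj X(-\tfrac12z)&=\bigl(\sin(\tfrac12z)+\cosh(\tfrac12\sqrt3\,z)\bigr)I=-2\Delta'(z)I.
\end{align*}
Thus the determinant of the system is $\Delta(z)$, and Cramer's rule gives the first assertion. For $g=\e$, the solution is $X(z(y-\frac12))$ times a constant vector, and the boundary conditions give \eqref{e-Phi}.

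Finally, the eigenvalues of $M$ are $e^{\pm2\pi i/3}$, and $\cos w=\sin w$ only for $w\in\pi/4+\pi\mathbb Z$. Hence $\det X(-\frac12z)$ can vanish only if $|z|$ is an odd multiple of $\pi/2$. Neither $\alpha$ nor $\gamma$ is such a multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-series}]
Setting $y=0$ in \eqref{e-Phi} gives the generating function. Comparing Taylor coefficients shows that $|\Delta(z)|\le e^{\sqrt3|z|/2}$. So Hadamard's theorem gives $\Delta(z)=e^{cz}\prod_\zeta(1-z/\zeta)e^{z/\zeta}$, and logarithmic differentiation gives the series.

By Jensen's formula, $\sum_\zeta\log^+(r/|\zeta|)\le\sqrt3\,r/2$. Multiplying by $4r^{-3}$ and integrating over $r\ge\gamma$, we obtain $\sum_{\zeta\ne\alpha}|\zeta|^{-2}\le2\sqrt3\,\delta$. Hence $\sum_{\zeta\ne\alpha}|\zeta|^{-n-1}\le2\sqrt3\,\delta^n$ for $n\ge1$.
\end{proof}

\subsection{Asymptotics for subdivisions}

Define
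\[
\phi(y)=(\phi_0(y),\phi_1(y))=X\bigl(\alpha(y-\tfrac12)\bigr)X(-\tfrac12\alpha)^{-1}\e,
\qquad
\kappa_d=2^{d/2}\int_0^1\bigl(\phi_0^d+d\,\phi_0^{d-1}\phi_1\bigr)\,dy.
\]

\begin{thm}\label{t-subdiv}
Let $\Gamma$ be a finite multigraph, possibly with loops, that has no isolated vertices. Let $G$ be a graph with $m$ edges obtained by replacing each edge of $\Gamma$ with a path of at least $L$ edges. Then, as $L\to\infty$,
\[
p(G)=\Bigl(1+O\bigl((\delta/\beta)^{2L}\bigr)\Bigr)\,\beta^{2m}\prod_{v\in V(\Gamma)}\kappa_{\deg v},
\]
with an implied constant depending only on $\Gamma$. All $\kappa_d$ are positive, $\kappa_1=\sqrt2\,\beta$, and $\kappa_2=1$.
\end{thm}

\begin{proof}
By Lemma \ref{l-res}, the poles of $(I-zT)^{-1}$ in $|z|\le\gamma$ are simple, and the only one in $|z|<\gamma$ is $\alpha$. The residue at $\alpha$ takes values in the space of solutions of $\psi=\alpha T\psi$. By \eqref{e-solve} and the boundary condition at $0$, every such $\psi$ is a multiple of $\phi$. Subtracting principal parts and applying Cauchy's estimate, we get
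\[
T^ng=\lambda(g)\beta^n\phi+O(\delta^n\|g\|)
\]
for a linear functional $\lambda$. Equation \eqref{e-Phi} shows that $T^n\e=2\beta^{n+1}\phi+O(\delta^n)$. In particular, $\phi_0,\phi_1\ge0$, and since $\phi_0(0)=1$ we have $\kappa_d>0$.

Take a path with $k$ edges whose end vertices have values $y$ and $y'$. For $i,j\in\{0,1\}$, let $H_k(y,i;y',j)$ be the probability that the ends lie in $i$ and $j$ inversions, respectively, and that no other cell lies in two. As a function of $(y',j)$, this is $T^{2k-1}g_{y,i}$, where
\[
g_{y,0}(w)=(\mathbf 1_{y+w\le1},0),\qquad g_{y,1}(w)=(0,\mathbf 1_{y+w>1}).
\]
So $\beta^{-2k}H_k$ converges uniformly to a function of $(y,i)$ times $\phi_j(y')$. The limit is symmetric in the two ends, and $g_{0,0}=\e$. Therefore
\[
H_k(y,i;y',j)=\beta^{2k}\Bigl(2\phi_i(y)\phi_j(y')+O\bigl((\delta/\beta)^{2k}\bigr)\Bigr).
\]
To compute $p(G)$, multiply these kernels over the edges of $\Gamma$, sum over the indices that put at most one inversion at each vertex of $\Gamma$, and integrate over the values of those vertices. The main term factors as claimed.

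Evaluating $\phi=\alpha T\phi$ at $0$ gives $\int(\phi_0+\phi_1)=\beta$, so $\kappa_1=\sqrt2\,\beta$. Comparing $\Gamma=P_1$ with $\Gamma=P_2$ gives $\kappa_2=1$.
\end{proof}

\section{Deleting the Largest Cell}\label{s-3}

\subsection{A recurrence for marked graphs}

A \emph{mark} at a vertex $v$ is an additional cell, with its own independent uniform value, that is required to lie above $v$. For a graph with marks, $p(G)$ is the probability that the function on the vertices and edges is Morse and that all these requirements hold. Clearly $p$ is multiplicative over components. A \emph{leaf} is a vertex of degree $1$; marks do not count toward the degree. If $v$ is an unmarked leaf, let $G^v$ be obtained by deleting $v$ and its edge and adding a mark at the neighbor of $v$.

\begin{lem}\label{l-rec}
Let $G$ be a connected marked graph with at least one edge and with $N$ cells, including marks. Then
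\begin{equation}\label{e-rec}
Np(G)=\sum_{\text{edges }e}p(G-e)+\sum_{\text{marks }\mu}p(G-\mu)+\sum_{\text{unmarked leaves }v}p(G^v).
\end{equation}
\end{lem}

\begin{proof}
Each cell is the largest with probability $1/N$. A largest edge or mark imposes no condition on the other cells. A largest vertex must be unmarked, and it forms an inversion with each of its edges, so it must be a leaf. Its edge is then required to lie above its other endpoint, and thus behaves as a mark there.
\end{proof}

\begin{lem}\label{l-mark}
Adding a mark at a vertex $w$ of degree at least $2$ multiplies $p$ by at least $7/12$.
\end{lem}

\begin{proof}
Let $A$ be the event measured by $p$ before the mark is added. The factor in question is $\mathbb E[1-x_w\mid A]$. Choose two edges $e,e'$ at $w$, and let $Z$ be the largest value among these edges and their three endpoints. Multiplying these five values by $t\in(0,1)$ creates no inversion and keeps every vertex below its marks. This map sends $A$ into $A\cap\{Z\le t\}$ and scales volume by $t^5$. Hence $\mathbb P(Z\le t\mid A)\ge t^5$, and $\mathbb E[Z\mid A]\le5/6$.

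Given $A$ and all the other values, $x_w$ is uniform on an interval starting at $0$ and ending no later than $\max(x_e,x_{e'})\le Z$. Thus $\mathbb E[x_w\mid A]\le5/12$.
\end{proof}

\subsection{Estimates for paths and cycles}

Fix the constants
\[
\theta=\sqrt2\,\beta=1.0880\cdots,\qquad \sigma=0.53,\qquad \rho=0.9998.
\]
For $m\ge1$, define $u_m$ and $t_m$ as follows. The unmarked path with $m$ vertices has $p=2u_m\beta^{2m}$, and the same path with one mark at one end has $p=2\sigma t_m\beta^{2m}$. Applying Lemma \ref{l-rec} to $C_m$ gives
\begin{equation}\label{e-cycle}
p(C_m)=\tfrac12p(P_{m-1})=\frac{f(2m-1)}{2\,(2m-1)!}=u_m\beta^{2m}.
\end{equation}
Applying it to $P_m$, and writing $\eps_m=u_m-1$, gives
\begin{equation}\label{e-t}
2\sigma\alpha^2t_m=1+(2m+1)\eps_{m+1}-4\sum_{i=1}^m\eps_i-2\sum_{i=1}^m\eps_i\eps_{m+1-i}.
\end{equation}
The values of $f(1),f(3),\dots,f(13)$ are $1$, $4$, $50$, $1238$, $52706$, $3432022$, $316889938$. From these we obtain the following table, rounded to six places:
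\[
\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\\hline
u_m&0.844777&0.951531&1.004789&1.000802&0.999832&0.999991\\
t_m&0.796959&1.009879&1.004789&1.000779&1.001153&1.001227
\end{array}
\]

\begin{lem}\label{l-num}
For $m\ge7$ we have $|\eps_m|<10^{-4}\cdot5^{7-m}$. For $m\ge3$ we have $\rho<u_5\le u_m<1.005$ and $u_1+\dots+u_m>m-0.199$. For $m\ge2$ we have $t_m>1$.
\end{lem}

\begin{proof}
Since $\delta<1/3$, Theorem \ref{t-series} gives $|\eps_m|\le6\sqrt3\,(\alpha/3)^{2m}$. This is less than $10^{-4}$ when $m=7$, and $(\alpha/3)^2<1/5$. The first assertion follows, and together with the table it gives the second.

For the third, we may assume that $m\ge7$. In \eqref{e-t} we then have $(2m+1)|\eps_{m+1}|<0.0003$ and $-4\sum_{i\le m}\eps_i>0.7926$. Each product in the last sum contains a factor $\eps_j$ with $j\ge4$, for which $|\eps_j|<0.00081$. Also $\sum_i|\eps_i|<0.21$. So the last term of \eqref{e-t} has absolute value at most $4(0.00081)(0.21)<0.0007$. The right side therefore exceeds $1.7916$, whereas $2\sigma\alpha^2<1.7910$.
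\end{proof}

Call a marked graph \emph{admissible} if each vertex has at most one mark and every marked vertex has degree at most $1$. If such a graph has $m$ edges, $\ell$ leaves, and $h$ marks, put
\[
W(G)=\beta^{2m}\theta^{\ell}\sigma^h,\qquad r(G)=p(G)/W(G).
\]
Both quantities are multiplicative over components.

\begin{lem}\label{l-base}
If $G$ is a cycle, or an admissible path with at least two edges, then $r(G)\ge\rho$.
\end{lem}

\begin{proof}
A cycle with $k$ edges has $r=u_k$. A path with $k$ edges has $r=u_{k+1}$ if it is unmarked, and $r=t_{k+1}$ if it has one mark. These cases follow from Lemma \ref{l-num}. If both ends are marked, Lemma \ref{l-rec} gives
\[
(2k+3)\,r=\frac{2t_{k+1}}\sigma+2\sum_{i=1}^kt_it_{k+1-i}.
\]
For $k=2$ the right side exceeds $7.009$. For $k\ge3$, the terms with $1<i<k$ have sum at least $k-2+0.0196$, because $t_2>1.0098$ occurs twice as a factor and all other factors exceed $1$. So the right side is at least
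\[
3.7735+4(0.7969)+2(k-2)+0.0392>2k+3.\qedhere
\]
\end{proof}

\section{The Extremal Graphs}\label{s-4}

\subsection{The lower bound}

\begin{thm}\label{t-lower}
If $G$ is a connected graph with $m\ge3$ edges, then
\[
p(G)\ge\frac{f(2m-1)}{2\,(2m-1)!},
\]
with equality only for $C_m$. If $G$ is a tree with $m$ edges, then $p(G)\ge f(2m+1)/(2m+1)!$, with equality only for $P_m$.
\end{thm}

We deduce this from a stronger statement that is suited to induction. A \emph{branch vertex} is a vertex of degree at least $3$.

\begin{lem}\label{l-main}
Let $G$ be a connected admissible graph with a branch vertex. Then $r(G)\ge1$. If $G$ has $m$ edges and no leaves, then $r(G)\ge1+0.009/m$.
\end{lem}

\begin{proof}
We use induction on the number $N$ of cells. By the inductive hypothesis and Lemma \ref{l-base}, a connected admissible graph with fewer than $N$ cells has $r\ge1$ if it has a branch vertex, and $r\ge\rho$ if it has at least two edges. In particular, after an edge of $G$ is deleted, any component containing a branch vertex of $G$ has $r\ge\rho$.

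Split $G$ into \emph{threads}: paths whose interior vertices have degree $2$ and whose ends, which may coincide, do not. Every thread has a branch vertex at one or both ends. We distribute the $N$ cells among the threads. A thread receives its edges, its interior vertices, and its leaf and mark if it has them. It also receives $1/d\le1/3$ for each end at a branch vertex of degree $d$. Call the total its \emph{share}.

Now divide \eqref{e-rec} by $W(G)$. The left side becomes $Nr(G)$, and each term on the right belongs to the thread containing the corresponding edge, mark, or leaf. It suffices to show that the terms of each thread add up to more than its share. We will use
\[
\alpha^2\theta^2=2,\qquad \rho\alpha^2\theta=2\rho/\theta>\tau:=1.8378.
\]
Let the thread have $j$ edges. There are three cases.

\begin{itemize}
\item \emph{Both ends are branch vertices.} The share is at most $2j-1/3$. If $j=1$, deleting the edge multiplies $W$ by $\alpha^2$ and leaves at most two components. The term is therefore at least $\rho^2\alpha^2>1.688$.

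Suppose that $j\ge2$. Deleting one of the $j-2$ middle edges creates two leaves, and every component still has a branch vertex, so the term is at least $\alpha^2\theta^2=2$. Deleting an end edge creates one leaf, and at most one component is left without a branch vertex, so the term is at least $\tau$. The total is at least $2j-4+2\tau=2j-0.3244$. Using the sharper value $\rho\alpha^2\theta>1.83786$, we see that for every $j$ the total exceeds the share by more than $0.009$.

\item \emph{One end is an unmarked leaf $v$.} The share is at most $2j+1/3$. Deleting the $i$th edge from $v$ splits off a path with $p=2u_i\beta^{2i}$. If $i<j$, the other component has a branch vertex and has weight $\alpha^{2i}W(G)$, so the term is at least $2u_i$. If $i=j$, the other component has weight $\alpha^{2j}W(G)/\theta$ and has $r\ge\rho$, so the term is at least $\tau u_j$.

There is also the term $p(G^v)/W(G)$. If $j=1$, it is at least $\frac7{12}\tau u_1$ by Lemma \ref{l-mark}. If $j\ge2$, then $G^v$ is admissible and has a branch vertex, so the term is at least $\sigma\alpha^2>0.8954$. By the table and Lemma \ref{l-num}, the total is at least
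\begin{align*}
\tfrac{19}{12}\tau u_1&>2.45&&(j=1),\\
2u_1+\tau u_2+0.8954&>4.3336&&(j=2),\\
2u_1+2u_2+\tau u_3+0.8954&>6.3345&&(j=3),\\
2(j-1-0.199)+\tau\rho+0.8954&>2j+0.3348&&(j\ge4).
\end{align*}

\item \emph{One end is a marked leaf.} The share is at most $2j+4/3$. Deleting the mark gives a term of at least $1/\sigma>1.8867$. Deleting the $i$th edge from the leaf splits off a marked path with $p=2\sigma t_i\beta^{2i}$. The other component has the weight found in the previous case, divided by $\sigma$. So the term is at least $2t_i$ for $i<j$, and at least $\tau t_j$ for $i=j$. The total is at least
\begin{align*}
1.8867+\tau t_1&>3.35&&(j=1),\\
1.8867+2t_1+\tau t_2&>5.336&&(j=2),\\
1.8867+2t_1+2t_2+2(j-3)+\tau&>2j+1.337&&(j\ge3).
\end{align*}
\end{itemize}

In every case the total exceeds the share, so $r(G)\ge1$. If $G$ has no leaves, then $N\le2m$, and there are at least two threads, all of the first kind. Hence $r(G)\ge1+0.018/(2m)$.
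\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lower}]
By \eqref{e-cycle}, for the first assertion we must show that $p(G)>u_m\beta^{2m}$ when $G$ is not a cycle. If $G$ has a leaf, then Lemmas \ref{l-base} and \ref{l-main} give $p(G)\ge\rho\theta\beta^{2m}$, and $\rho\theta>1.08>u_m$. Otherwise $G$ has a branch vertex and, being simple, has $m\ge5$ edges. Then Lemma \ref{l-main} applies, and $\eps_m<0.009/m$ by the table and Lemma \ref{l-num}.

A tree that is not a path has a branch vertex and at least three leaves. Hence $p(G)\ge\theta^3\beta^{2m}>u_{m+1}\theta^2\beta^{2m}=p(P_m)$.
\end{proof}

\begin{cor}
Every graph $G$ with $m$ edges satisfies $p(G)\ge(26353/362880)^{m/5}$. Equality holds if and only if every component of $G$ containing an edge is a pentagon.
\end{cor}

\begin{proof}
The constant is $p(C_5)=u_5\beta^{10}$, and $u_5<1$. It is enough to treat a connected graph with $m\ge1$ edges. For $m=1,2$ we have $p=2/3>\beta^2$ and $p=5/12>\beta^4$. For $m\ge3$, apply Theorem \ref{t-lower}, noting that $u_3,u_4>1$ and that $u_m\ge u_5>u_5^{m/5}$ for $m>5$.
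\end{proof}

\subsection{The upper bound}

\begin{thm}\label{t-upper}
If $G$ is a connected graph with $m\ge1$ edges, then
\[
p(G)\le\frac{m+3}{(m+1)(m+2)},
\]
with equality only for the star.
\end{thm}

\begin{proof}
Let $S(m,h)$ be the value of $p$ for the star with $m$ edges and $h$ marks at its center. Put $k=m+h$. Then $S(0,0)=1$, and for $k\ge1$, conditioning on the value of the center gives
\[
S(m,h)=\int_0^1\Bigl((1-x)^k+\frac{mx^2}2(1-x)^{k-1}\Bigr)dx=\frac1{k+1}\Bigl(1+\frac m{k(k+2)}\Bigr).
\]

We first claim that
\begin{equation}\label{e-prod}
S(m_1,h_1)S(m_2,h_2)\le S(m_1+m_2,h_1+h_2)
\end{equation}
unless both pairs equal $(1,0)$. Let $k_i=m_i+h_i$; we may assume that $1\le k_1\le k_2$. It suffices to have
\[
\prod_{i=1}^2\Bigl(1+\frac{m_i}{k_i(k_i+2)}\Bigr)\le1+\frac{k_1k_2}{k_1+k_2+1}.
\]
This holds if $m_1m_2=0$, since $4/3$ then lies between the two sides. In general the left side is at most $\prod_i(1+1/(k_i+2))$, which decreases in each $k_i$, while the right side increases. Checking $(k_1,k_2)=(1,3)$ and $(2,2)$ leaves only $(m_1,h_1)=(1,0)$ with $(m_2,h_2)=(1,1)$ or $(2,0)$. There \eqref{e-prod} reads $1/4\le17/60$ and $5/18\le3/10$.

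Now we show by induction on the number of cells that a connected graph with $m$ edges and $h$ marks has $p(G)\le S(m,h)$, strictly unless its underlying graph is a star. This is immediate if $m=0$ or $(m,h)=(1,0)$. For the unmarked path $P_3$ it reads $1238/5040<3/10$. In all other cases, \eqref{e-prod} and induction give $p(G-e)\le S(m-1,h)$ for every edge $e$.

Suppose that $G$ has $n$ vertices and $\ell$ unmarked leaves, and write $S=S(m,h)$ and $S'=S(m-1,h+1)$. Applying Lemma \ref{l-rec} to $G$ and to the marked star, we get
\[
(n+k)p(G)\le mS(m-1,h)+hS(m,h-1)+\ell S'=(m+1+k)S-(m-\ell)S',
\]
where the term with coefficient $h$ is omitted if $h=0$. If $G$ is a star, then $n=m+1$ and $\ell\le m$, so $p(G)\le S$. Otherwise $\ell\le n-2$. Since $0<m(S-S')<S$, the right side equals
\[
(k+1)S+m(S-S')+\ell S'<(k+2+\ell)S\le(n+k)S.\qedhere
\]
\end{proof}

\subsection{Multigraphs and higher dimensions}

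Theorem \ref{t-lower} requires the graph to be simple. The recurrence of Lemma \ref{l-rec} gives $p=1/3$ for two parallel edges and $p=1/5$ for three, whereas $p(C_3)=5/24$.

A graph with $m$ edges has $2m$ incidences. One might therefore hope that a simplicial complex with $J$ incidences between cells of consecutive dimensions always has $p\ge(\rho\beta)^J$, as graphs do. This fails for the filled triangle, where $J=9$. Its largest cell is either the $2$-cell, which gives $150$ Morse orderings, or one of the three edges. In the latter case the second largest cell is the $2$-cell ($50$ orderings) or an endpoint of that edge ($11$ each). Thus $p=366/5040<0.073$, while $(\rho\beta)^9>0.094$. We have not determined the optimal constant in higher dimensions.

\section{Other Positions for Peaks and Valleys}\label{s-5}

Niven \cite{Niven} proved that the alternating descent sets are the most frequent ones, and Ehrenborg and Mahajan \cite{EM} refined this by showing that the count grows when a tail of the descent pattern is complemented so as to add an alternation. The same operation shows that the parity condition is the best way to separate peaks from valleys.

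\begin{thm}
Let $P$ and $Q$ partition $\{2,\dots,n-1\}$. At most $f(n)$ permutations of $\{1,\dots,n\}$ have all their peaks in $P$ and all their valleys in $Q$. Equality holds if and only if $P$ consists of the odd elements or of the even elements. Hence $f(n)$ is an upper bound for any two disjoint sets of positions.
\end{thm}

\begin{proof}
Suppose that $i$ and $i+1$ lie in the same set. By complementation we may assume that it is $Q$, so that neither position may be a peak. Exchange the roles of $P$ and $Q$ at all positions greater than $i$. This removes one adjacent pair lying in the same set and creates none, so it suffices to show that the count strictly increases.

Take independent uniform values $x_1,\dots,x_n$. Given $x_i=x$, let $A(x)$ be the probability that the conditions at positions less than $i$ hold and $x_{i-1}>x$. Let $B(x)$ be the same with $x_{i-1}<x$. Given $x_{i+1}=y$, define $C(y)$ and $D(y)$ similarly, using the positions greater than $i+1$ and the events $x_{i+2}>y$ and $x_{i+2}<y$. The original count, divided by $n!$, is
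\[
\iint A(x)C(y)+\iint_{x>y}A(x)D(y)+\iint_{x<y}B(x)C(y).
\]
Substituting $1-x_j$ for $x_j$ when $j>i$ shows that the new count, divided by $n!$, is
\[
\iint A(x)C(y)+\iint_{x+y<1}\bigl(A(x)D(y)+B(x)C(y)+B(x)D(y)\bigr).
\]
The functions $A$ and $C$ are nonincreasing, so $\int_y^1A\le\int_0^{1-y}A$ and $\int_x^1C\le\int_0^{1-x}C$. Finally, $B$ and $D$ are positive on $(0,1)$, because monotone sequences satisfy all the conditions. So the second expression is strictly larger.
\end{proof}

\end{document}
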